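# Range of couplings for self-sustained ferrofluid ratchets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interacting magnetic particles can extract a mean torque from a field that oscillates along a fixed axis. For a mean-field model, an effective-field treatment located this self-sustained ratchet effect in the interval $2<K/D<3.75$, where $K$ is the coupling and $D$ the noise intensity. We study the full nonlinear Fokker–Planck equation without closure. For every $K/D>2$ we construct a smooth periodic field of zero mean that sustains a stable ratchet, so there is no upper threshold. For $K/D<1.906$ we prove that the effect is impossible for any amplitude, frequency and waveform. For weak fields we derive the exact, frequency-dependent criterion that replaces the value $3.75$.

## I. Introduction

A Brownian motor turns unbiased driving into directed motion, provided that no symmetry relates the two directions [1]. In a ferrofluid this motion is a rotation of the magnetic grains, observable as a macroscopic torque [2,3]. For independent grains an oscillating field must be supplemented by a static field perpendicular to it. Otherwise a reflection symmetry forbids the torque.

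Becker and Engel [4] showed that a mean-field interaction can break this symmetry spontaneously. Using the effective-field approximation for weak driving, they found three regimes. The fluid is disordered for $K/D<2$. It orders transversally to the field for $2<K/D<3.75$, where a torque was seen numerically. It orders along the field, without torque, for larger couplings.

Junier and Kurchan [5] had earlier solved the same equation numerically for a sinusoidal field. They found longitudinal, canted and transverse order depending on frequency, including transverse order at $K/D=5$ in a strong field, and a high-frequency threshold $D/K\approx0.42$. Ratchets with true dipolar forces were simulated in [6]. Mathematically, the field-free equation is well understood [7,8], as are small static perturbations of it [9]. To our knowledge, neither a proof that a stable self-sustained ratchet exists nor a bound excluding it at all amplitudes has been given.

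Here we supply both. The set of couplings at which some unbiased field sustains the effect is shown to contain $(2,\infty)$ and to be contained in $[\kappa_0,\infty)$, where

$$\kappa_0=\sqrt{\frac{8}{1+\zeta(3)}}=1.906\ldots$$

We also obtain the exact weak-field boundary between transverse and longitudinal order.

Section II fixes the model and Section III describes its collective phase. Section IV derives the three results, and Section V contains our conclusions. Two calculations are deferred to appendices.

## II. The model

We use the Fokker–Planck equation of [4], with time in units of $1/D$, fields in units of $D$, and $\kappa=K/D$. The angle $\theta$ is counted from the axis of the oscillating field. With $\mathbf e=(\cos\theta,\sin\theta)$ and $\mathbf e^\perp=(-\sin\theta,\cos\theta)$,

$$\partial_tP=P''-(bP)',\qquad b=(\mathbf H(t)+\kappa\mathbf S)\cdot\mathbf e^\perp,\qquad \mathbf S=\int P\,\mathbf e\,d\theta .\tag{1}$$

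The case of interest is $\mathbf H=(h(t),0)$, with $h$ periodic and of zero mean. Writing $\mathbf S=(S_\parallel,S_\perp)$, the torque, which equals the mean angular velocity of the particles, is

$$N=\int Pb\,d\theta=-hS_\perp .\tag{2}$$

The reflection $\theta\to-\theta$ maps solutions to solutions and reverses $N$. By a *self-sustained ratchet* we mean a stable periodic solution with time average $\overline N\ne0$.

The moments $z_n=\int Pe^{in\theta}d\theta$ obey

$$\dot z_n=-n^2z_n+\frac n2\,(gz_{n-1}-g^*z_{n+1}),\qquad g=h+\kappa z_1 .\tag{3}$$

Differences of distributions are measured in the norm

$$\|\rho\|^2=\sum_{n\ge1}\frac1n\Big|\int\rho\,e^{in\theta}d\theta\Big|^2 .$$

Equation (1) is semilinear parabolic. Its solutions are smooth in $\theta$ for $t>0$ and depend smoothly on the initial data.

## III. The collective phase

For $\kappa>2$ and $\mathbf H=0$, the stationary states are the uniform state and the circle $M$ of densities $q_\psi(\theta)=q(\theta-\psi)$, where

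$$q=\frac{e^{x\cos\theta}}{2\pi I_0(x)},\qquad r=\frac{I_1(x)}{I_0(x)},\qquad x=\kappa r>0 .$$

We use two published facts.

1. The linearization at $q$ has a simple eigenvalue $0$. The rest of its spectrum is negative and bounded away from $0$ ([7], Theorem 1.8).
2. Every trajectory approaches the set of stationary states. The uniform state attracts exactly the densities with $\mathbf S=0$ ([8], Section 4).

Thus $M$ is normally hyperbolic, and every density with $\mathbf S\neq0$ relaxes to some $q_{\Psi(P)}$. By invariant manifold theory [10,11], $\Psi$ is smooth on the open basin of $M$. Moreover, the time-$t$ map converges to $P\mapsto q_{\Psi(P)}$ in $C^1$, locally uniformly. By (3), $z_1$ cannot vanish in finite time when $h=0$, so an even density with $S_\parallel>0$ has $\Psi=0$.

The derivative of $\Psi$, known as the collective phase sensitivity [12], is explicit. Let $w$ be the odd periodic function with

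$$qw'=q-\frac1{2\pi I_0^2}.$$

Then $w''-x\sin\theta\,w'=-x\sin\theta$ and $\kappa\,\mathbf e\cdot\int qw'\mathbf e^\perp=x\sin\theta$. Hence $w$ is the left null vector of the linearization, and

$$D\Psi(q)\rho=\frac1\nu\int w\rho,\qquad \nu=\int qw'=1-I_0^{-2}>0 .\tag{4}$$

We put $\mu=r/\nu$.

A *kick* of area $a$ is the idealized pulse $h=a\delta(t)$. It transports $P$ by the map $\theta\mapsto\theta_a$, where $\tan(\theta_a/2)=e^{-a}\tan(\theta/2)$. We denote the result by $\Phi_aP$. A kick followed by relaxation acts on $M$ as

$$k_a(\psi)=\Psi(\Phi_aq_\psi).$$

By (2), it rotates the particles on average through the angle $-\int_0^aS_\perp(\Phi_{a'}q_\psi)\,da'$.

For small $a$, Eq. (4) gives $k_a(\psi)=\psi-\mu a\sin\psi+O(a^2)$ in $C^1$, while the particles rotate through $-ra\sin\psi+O(a^2)$. A train of $n$ kicks of area $s/n$ is therefore an Euler scheme. As $n\to\infty$ it converges in $C^1$ to the *slow turn*

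$$Y\mapsto Y+\mu s,\qquad Y=-\ln\tan(\psi/2),\quad 0<\psi<\pi .\tag{5}$$

During a slow turn the particles rotate through $\nu$ times the change of $\psi$.

## IV. Different manifestations of the ratchet effect

### A. Weak coupling and arbitrary fields

In this subsection $\mathbf H(t)$ is any piecewise continuous planar field.

**Result 1.** *Let $\kappa<\kappa_0$. Any two solutions $P^0,P^1$ of (1) in the same field, with smooth initial densities, satisfy*

$$|z_n^1(t)-z_n^0(t)|\le\sqrt{n+2}\;e^{-\alpha t}\,\|P^1(0)-P^0(0)\|,\qquad \alpha=\frac{1-\kappa^2/\kappa_0^2}{2\zeta(3)+1}.\tag{6}$$

*In particular, for $\mathbf H=(h(t),0)$ with $h$ bounded, $S_\perp$ and $N$ decay exponentially.*

The last statement follows by taking $P^1$ to be the mirror image of $P^0$. The constants in (6) do not depend on the field.

To prove (6), let $P$ be the solution starting from $(1-s)P^0(0)+sP^1(0)$, with $0\le s\le1$, and let $\rho=\partial_sP$. The pairing $\int u\rho$ is constant in time if $u$ solves the adjoint equation

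$$-\partial_tu=u''+bu'+\kappa\,\mathbf R\cdot\mathbf e,\qquad \mathbf R=\int Pu'\mathbf e^\perp .\tag{7}$$

Write $u=\text{const}+\sum_{n\ge1}\mathbf u_n\cdot\mathbf e(n\theta)$ and define

$$A=\sum_n n|\mathbf u_n|^2,\qquad E=\sum_n n^3|\mathbf u_n|^2,\qquad Q=\operatorname{Var}_P(u)+\tfrac12A .$$

The drift $b$ drops out of the derivative of both parts of $Q$. For the variance, (1) and (7) give

$$\frac d{dt}\operatorname{Var}_P(u)=2\int Pu'^2-2\kappa\,\mathbf R\cdot\operatorname{Cov}_P(u,\mathbf e).$$

For $A$ the reason is that $b$ generates Möbius maps [13], under which the Dirichlet integral is invariant. Explicitly, if $b=\beta e^{i\theta}+\beta^*e^{-i\theta}$ and $\hat u_n$ are the complex Fourier coefficients of $u$, then

$$\sum_{n\ge1}n\,\hat u_n^*\,\widehat{(bu')}_n=i\sum_{n\ge1}n(n+1)\big(\beta\,\hat u_{n+1}^*\hat u_n+\text{c.c.}\big)$$

is purely imaginary. Hence $\dot A=2E-2\kappa\,\mathbf R\cdot\mathbf u_1$, and

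$$\dot Q=E+2\int Pu'^2-2\kappa\,\mathbf R\cdot\mathbf m,\qquad \mathbf m=\operatorname{Cov}_P(u,\mathbf e)+\tfrac12\mathbf u_1 .$$

Let $\Sigma$ be the covariance matrix of $\mathbf e$ under $P$. Its eigenvalues lie in $[0,1]$. Completing the square gives

$$\dot Q\ge E-\frac{\kappa^2}2\int P(\mathbf m\cdot\mathbf e^\perp)^2\ge E-\frac{\kappa^2}2\,\mathbf m\cdot(1-\Sigma)\mathbf m .\tag{8}$$

Let $u_>$ be the part of $u$ with $n\ge2$, and put $\gamma=\zeta(3)-1$. Then

$$\mathbf m=(\Sigma+\tfrac12)\mathbf u_1+\operatorname{Cov}_P(u_>,\mathbf e),\qquad \sup u_>^2\le\gamma\sum_{n\ge2}n^3|\mathbf u_n|^2 .$$

By the Cauchy–Schwarz inequality, every vector $\boldsymbol\xi$ satisfies

$$(\boldsymbol\xi\cdot\mathbf m)^2\le E\;\boldsymbol\xi\cdot\big[(\Sigma+\tfrac12)^2+\gamma\Sigma\big]\boldsymbol\xi .$$

Choosing $\boldsymbol\xi=(1-\Sigma)\mathbf m$ yields

$$\mathbf m\cdot(1-\Sigma)\mathbf m\le E\max_{0\le\lambda\le1}(1-\lambda)\big[(\lambda+\tfrac12)^2+\gamma\lambda\big]=\Big(\frac12+\frac\gamma4\Big)E,$$

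since both terms are largest at $\lambda=1/2$. So (8) becomes $\dot Q\ge(1-\kappa^2/\kappa_0^2)E$. As $Q\le(\zeta(3)+\frac12)E$, we obtain $\dot Q\ge2\alpha Q$.

Now solve (7) backwards from $u(t)=\boldsymbol\xi\cdot\mathbf e(n\theta)$ with $|\boldsymbol\xi|=1$. Then $Q(t)\le1+n/2$, so $A(0)\le(n+2)e^{-2\alpha t}$. Finally,

$$\Big|\int u(t)\rho(t)\Big|=\Big|\int u(0)\rho(0)\Big|\le A(0)^{1/2}\,\|P^1(0)-P^0(0)\| .$$

Integrating over $s$ proves (6).

No such estimate holds for $\kappa>2$, even at $\mathbf H=0$. The constant $\kappa_0$ is therefore within five percent of the best possible one.

### B. Strong coupling and weak fields

Let $\kappa>2$ and $h=\epsilon\sum_{n\ne0}h_ne^{in\omega t}$, real and smooth, with period $T=2\pi/\omega$. Near $M$, write $P(\theta+\psi)=q(\theta)[1+v(\theta)]$, and fix $\psi$ by the conditions $\int qv=\int qvw=0$. In this frame the field has components $H_\parallel=h\cos\psi$ and $H_\perp=-h\sin\psi$.

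Let $\delta\mathbf S=\int qv\,\mathbf e$, and let $\langle\cdot\rangle_0$ denote the flat average over $\theta$. Multiplying (1) by $w$ and integrating gives the exact equation

$$\big[\nu-I_0^{-2}\langle v\rangle_0\big]\dot\psi=H_\perp(r+\delta S_\parallel)-H_\parallel\,\delta S_\perp-I_0^{-2}\big\langle v\,(\mathbf H+\kappa\,\delta\mathbf S)\cdot\mathbf e^\perp\big\rangle_0 .\tag{9}$$

To first order, $\dot\psi=\mu H_\perp$ and $\partial_tv=\mathcal Lv+H_\parallel j_\parallel+H_\perp j_\perp$, where

$$j_\parallel=\cos\theta-x\sin^2\theta,\qquad j=\sin\theta\,(1+x\cos\theta),\qquad j_\perp=j-\mu x\sin\theta,$$

$$\mathcal Lv=v''-x\sin\theta\,v'+\kappa(\delta S_\parallel\,j_\parallel+\delta S_\perp\,j).$$

By fact 1, $i\omega-\mathcal L$ is invertible on the constrained space for all real $\omega$. Define

$$v_{\parallel,\perp}=(i\omega-\mathcal L)^{-1}j_{\parallel,\perp},\qquad \chi_\parallel=\int qv_\parallel\cos\theta,\qquad \chi_\perp=\int qv_\perp\sin\theta .$$

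The function $v_\parallel$ is even and $v_\perp$ is odd. At frozen $\psi$, the second-order terms of $\dot\psi$ in (9) therefore average to $-\epsilon^2\Gamma\sin\psi\cos\psi$, with $\Gamma=\sum_{n\neq0}|h_n|^2G(n\omega)$ and

$$\nu G=\operatorname{Re}\Big\{\chi_\parallel-\chi_\perp+I_0^{-2}\big[\mu\langle v_\parallel\rangle_0-(1+\kappa\chi_\perp)^*\langle v_\parallel\cos\theta\rangle_0+(1+\kappa\chi_\parallel)^*\langle v_\perp\sin\theta\rangle_0\big]\Big\}.\tag{10}$$

For small $\epsilon$, $M$ persists as an attracting invariant circle of the period map, with any prescribed finite smoothness in $(\psi,\epsilon)$ [10,11]. On this circle $v$ equals the periodic linear response up to $O(\epsilon^2)$. The first-order flow $\dot\psi=-\mu h\sin\psi$ is the identity after one period, because $h$ has zero mean. The period map on the circle is thus

$$\psi\mapsto\psi-\tfrac12\epsilon^2T\,\Gamma\sin2\psi+O(\epsilon^3)\quad\text{in }C^1 .$$

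Its fixed points give the following criterion.

**Result 2.** *If $\Gamma\ne0$ and $\epsilon$ is small enough, there are exactly four $T$-periodic solutions near $M$. Two are longitudinal, with $\psi=0,\pi$, and two are transverse, with $\psi=\pm\pi/2+O(\epsilon)$. For $\Gamma<0$ only the transverse pair is stable. For $\Gamma>0$ only the longitudinal pair is stable.*

Appendix B gives both frequency limits in closed form. With $W=\int qw^2$,

$$g_0:=\nu G(0)=\frac{\kappa^{-1}-2r^2/(I_0^2-1)}{2-\kappa+xr}-\frac{r^2W}{\nu^2},\tag{11}$$

$$g_\infty:=\nu\lim_{\omega\to\infty}\omega^2G(\omega)=\frac{(\kappa+3)(\kappa-2)-x^2}{\kappa}-\frac{\kappa-2}{I_0^2}.\tag{12}$$

For any fixed waveform, $\Gamma$ has the sign of $g_0$ at low frequency and the sign of $g_\infty$ at high frequency, provided these are nonzero. Tabulated Bessel functions and the series $w=2\sum_{n\ge1}(-1)^{n+1}I_n\sin(n\theta)/(nI_0)$ give:

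| $x$ | $K/D$ | $g_0$ | $g_\infty$ |
|---|---|---|---|
| 1.2 | 2.34 | $<0$ | $-0.014$ |
| 1.3 | 2.40 | $<0$ | $+0.002$ |
| 2.5 | 3.27 | $-0.026$ | $+0.40$ |
| 3.0 | 3.70 | $+0.014$ | $+0.58$ |

The first two entries for $g_0$ are negative because the first term of (11) already is.

The sign change of $g_\infty$ between $2.34$ and $2.40$ agrees with the value $D/K\approx0.42$ reported in [5]. At $K/D=3.27$ the frequency alone switches the transverse state on and off. At $K/D=3.70$ that state is unstable in both limits, although the effective-field approximation predicts stability.

### C. A ratchet at every supercritical coupling

The upper threshold disappears altogether once the field may be strong.

**Result 3.** *For every $\kappa>2$ and $\eta>0$ there is a smooth periodic field $h$ of zero mean, with some period $T$, for which (1) has two exponentially stable $T$-periodic solutions. They are mirror images of each other and satisfy*

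$$\Big|\,T\,\overline N\mp\frac\pi2\big(1-I_0(x)^{-2}\big)\Big|<\eta .\tag{13}$$

The field turns the magnetization slowly onto its axis, which rotates the particles. It then restores the transverse direction by sending $\mathbf S$ almost through zero, which costs almost no torque. The second step uses a phase singularity in the sense of Winfree [14]. Tass [15] used a reset followed by such a critical pulse to desynchronize oscillators.

The function $S_\parallel(\Phi_aq)=\int q\cos\theta_a$ increases strictly from $-1$ to $1$ and equals $r$ at $a=0$. It therefore has a unique zero $a=-a_c<0$. Appendix A proves two properties.

- **(K1)** $k_{-a_c}(\psi)\to\pi/2$ as $\psi\downarrow0$.
- **(K2)** For some $a_f>a_c$, the map $k_{-a_f}$ is smooth near $0$, with $k_{-a_f}(0)=\pi$ and $k_{-a_f}'(0)<0$.

In the coordinate (5), for large $Y$, write these kicks as $Y\mapsto f(Y)$ and $Y\mapsto-p(Y)$, respectively. As $Y\to\infty$ we have $f\to0$, $p-Y\to\text{const}$ and $p'\to1$. By the reflection $\theta\to\pi-\theta$, a kick of area $+a_c$ maps $-Y$ to $-f(Y)$.

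Consider the following cycle.

1. A slow turn of area $s$.
2. A kick of area $-a_f$.
3. A slow turn of area $-(s-a_f+a_c)$.
4. A kick of area $+a_c$.

The areas sum to zero. The return map is

$$F(Y)=-f\big(p(Y+\mu s)+\mu(s-a_f+a_c)\big).$$

Since $f\to0$, the mean value theorem provides a sequence $Y_i\to\infty$ with $f'(Y_i)\to0$. Put $Y_i^0=-f(Y_i)$, so that $Y_i^0\to0$. By continuity there are $s_i\to\infty$ with

$$p(Y_i^0+\mu s_i)+\mu(s_i-a_f+a_c)=Y_i .$$

For $s=s_i$, the point $Y_i^0$ is then fixed by $F$, and $F'(Y_i^0)=-f'(Y_i)\,p'\to0$.

We next add up the particle rotation on this orbit as $i\to\infty$.

- In step 1, $\psi$ moves from $\pi/2+o(1)$ to $o(1)$. The rotation tends to $-\nu\pi/2$.
- In step 3, $\psi$ stays near $\pi$. The rotation tends to zero.
- Steps 2 and 4 are kicks of fixed area applied to nearly even densities. Each contributes $O(\sin\psi)\to0$.

Fix $i$ so that $|F'|<1/2$ and the total rotation is within $\eta/2$ of $-\nu\pi/2$. It remains to realize this cycle with a smooth field, which we do in three stages.

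First, replace each slow turn by $n$ small kicks. By Section III, for large $n$ the return map changes arbitrarily little in $C^1$, and so does the rotation.

Second, let the system relax for a finite time $\tau$ before and after each kick. As $\tau\to\infty$, the period map converges in $C^1$, near the fixed point, to $P\mapsto q_{\tilde F(\Psi(P))}$. Here $\tilde F$ is the return map of the first stage, written in terms of $\psi$. The derivative of this limit has rank at most one and spectrum $\{0,\tilde F'\}$. In an equivalent norm it therefore contracts a small ball strictly into itself, and so does every $C^1$-close map.

Third, replace each kick by a smooth pulse of the same area, with fixed profile and duration $\Delta$. In the time $t/\Delta$, the diffusion and interaction terms of (1) carry a factor $\Delta$. After the preceding relaxation, $P$ and its first variations are bounded in every Sobolev norm. The energy estimates during the pulse are uniform in $\Delta$, because diffusion is dissipative. Hence the period map, its derivative and the rotation differ from those with kicks by $O(\Delta)$.

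For large $n$, then large $\tau$, then small $\Delta$, the period map has an exponentially stable fixed point whose rotation $T\overline N$ is within $\eta$ of $-\nu\pi/2$. It is a probability density, being the limit of iterates of one. Together with its mirror image it gives (13).

## V. Conclusions

In the mean-field ferrofluid model, the self-sustained ratchet effect has no upper threshold in the coupling. For every $K/D>2$, a suitable unbiased field rotates the particles by nearly $\frac\pi2(1-I_0^{-2})$ per cycle, in a direction selected spontaneously. For $K/D<\kappa_0=1.906\ldots$, the system forgets its initial state at a rate independent of the field, and no field along a fixed axis produces a lasting torque.

Under weak driving, the boundary between transverse and longitudinal order is the zero set of $\Gamma$. It depends on frequency and waveform, which the value $3.75$ does not capture.

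Three limitations remain. Our results do not decide whether strong fields can sustain a ratchet for $\kappa_0\le K/D\le2$. Result 2 determines the stability of transverse order but not the torque it carries. The field in Result 3 is tuned to the coupling and has a long period, so its mean torque is small.

## Appendix A: Passage near $\mathbf S=0$

Here $h=0$ and $\kappa>2$. Fix $\Lambda\ge\kappa$, and let $\mathcal K$ be the set of probability densities with $|z_n|\le\Lambda/n$ for all $n\ge1$. This set is compact and convex. It is invariant under the flow, since (3) gives $\frac d{dt}|z_n|\le-n^2|z_n|+n\kappa$.

Write $z_1=\varrho e^{i\vartheta}$ and $y_n=z_ne^{-in\vartheta}$, and put

$$Z^2=\sum_{n\ge2}\frac{|y_n|^2}n,\qquad \sigma^2=\sum_{n\ge2}\frac{(\operatorname{Im}y_n)^2}n .$$

We first show that there are positive constants $\varrho_0,Z_0,C$ such that

$$|\Psi(P)-\vartheta|\le C\sigma\qquad\text{for }P\in\mathcal K,\quad0<\varrho\le\varrho_0,\quad Z\le Z_0 .\tag{A1}$$

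From (3),

$$\dot\varrho=\varrho\Big(\frac\kappa2-1-\frac\kappa2\operatorname{Re}y_2\Big),\qquad\dot\vartheta=-\frac\kappa2\operatorname{Im}y_2,$$

$$\dot y_n=-n^2y_n-in\dot\vartheta\,y_n+\frac{n\kappa\varrho}2(y_{n-1}-y_{n+1}).$$

The last term telescopes in the derivatives of $Z^2$ and $\sigma^2$. Using the Cauchy–Schwarz inequality for the term containing $\dot\vartheta$, we find

$$\frac12\frac{dZ^2}{dt}\le-4Z^2+\frac{\kappa\varrho^2Z}{\sqrt2},\qquad \frac12\frac{d\sigma^2}{dt}\le-\Big(1-\frac{\kappa Z}{\sqrt8}\Big)\sum_{n\ge2}n(\operatorname{Im}y_n)^2 .$$

Choose $Z_0\le1/\kappa$ with $\kappa Z_0/\sqrt2<\kappa/2-1$, and choose $\varrho_0^2\le4Z_0/\kappa$. Then $Z\le Z_0$ holds until $\varrho$ reaches $\varrho_0$, which happens in finite time. Until then $\sigma(t)\le\sigma(0)e^{-2t}$, so $\vartheta$ changes by at most $\kappa\sigma(0)$.

At that time, symmetrize $P$ about the direction $\vartheta$. The symmetrized density has asymptotic phase $\vartheta$ and lies at distance $\sigma$ from $P$. The segment joining the two lies in the compact set $\mathcal K\cap\{\varrho=\varrho_0\}$, on which $D\Psi$ is bounded. This proves (A1).

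Now start from $\Phi_{-a_c-\delta}\,q_\psi$, with $\delta\ge0$ and $\psi>0$ small. These densities lie in one set $\mathcal K$. Initially,

$$\partial_\delta z_1=-\int q\sin^2\theta_{-a_c}<0,\qquad \partial_\psi z_1=ix\int q\sin\theta\,\sin\theta_{-a_c}$$

at $\delta=\psi=0$, and the last integral is positive.

For $\delta=\psi=0$ we have $z_1\equiv0$ and $z_n(t)=e^{-n^2t}z_n(0)$, with all $z_n$ real. The linearized equation for $z_1$ multiplies its real and imaginary parts by positive factors. Moreover, $\operatorname{Re}z_n$ is even in $\psi$ and $\operatorname{Im}z_n$ is odd. At any fixed time $t\ge1$ we therefore have

$$z_1=-c_1\delta+O(\delta^2+\psi^2)+ic_2\psi\,[1+O(\delta+\psi^2)],\qquad c_1,c_2>0,$$

$$Z\le Z_1:=\Big(\sum_{n\ge2}n|z_n|^2\Big)^{1/2}\le C_1e^{-4t}+O(\delta+\psi).$$

The constants $c_1,c_2$ and the $O$-terms depend on $t$, but $C_1$ does not. For large $t$ and sufficiently small $\delta,\psi$, (A1) applies at time $t$.

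For $\delta=0$ and $\psi\downarrow0$ we get $\vartheta\to\pi/2$. Hence

$$\limsup_{\psi\downarrow0}|k_{-a_c}(\psi)-\pi/2|\le CC_1e^{-4t}$$

for all large $t$, which is (K1).

For small fixed $\delta>0$, the map $k_{-a_c-\delta}$ is smooth near $0$ and equals $\pi$ there. As $\psi\downarrow0$,

$$\varepsilon:=\pi-\vartheta=\frac{c_2\psi}{c_1\delta}\,[1+O(\delta)+o(1)].$$

Since $|\operatorname{Im}y_n|\le|\operatorname{Im}z_n|+n\varepsilon|z_n|$,

$$\sigma\le O(\psi)+\varepsilon Z_1\le\varepsilon\,[C_1e^{-4t}+O(\delta)+o(1)].$$

Take $t$ large and then $\delta$ small, so that $C\sigma\le\varepsilon/2$ for small $\psi$. Then (A1) gives $\pi-k_{-a_c-\delta}(\psi)\ge\varepsilon/2$, which is at least a positive multiple of $\psi$. This is (K2), with $a_f=a_c+\delta$.

## Appendix B: Limits of $G$

We use the identity $x\int qf\sin\theta=\int qf'$. It gives $\int q\sin^2\theta=1/\kappa$ and $r_2:=\int q\cos2\theta=1-2/\kappa$.

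At $\omega=0$, substitution verifies that

$$v_\parallel=\gamma_\parallel(\cos\theta-r),\qquad \gamma_\parallel=1+\kappa\chi_\parallel=\frac1{2-\kappa+xr},$$

$$v_\perp=\gamma_\perp\sin\theta-\mu w,\qquad \gamma_\perp=1+\kappa\chi_\perp=\frac{\mu xW}\nu .$$

The value of $\gamma_\perp$ is fixed by $\int qv_\perp w=0$. Since $\langle w\sin\theta\rangle_0=r$, Eq. (10) reduces to

$$\nu G(0)=\frac{\gamma_\parallel-\gamma_\perp}\kappa-2I_0^{-2}\mu r\gamma_\parallel ,$$

which is (11).

For large $\omega$, we have $v_\parallel=j_\parallel/(i\omega)-\mathcal Lj_\parallel/\omega^2+O(\omega^{-3})$, and likewise for $v_\perp$. Using $\mathcal L\sin\theta=0$ and integration by parts, the required integrals are:

| $v$ | $\delta S_\parallel$ or $\delta S_\perp$ | flat averages |
|---|---|---|
| $j_\parallel$ | $1/\kappa$ | $\langle v\rangle_0=-x/2,\ \ \langle v\cos\theta\rangle_0=1/2$ |
| $\mathcal Lj_\parallel$ | $-2r_2$ | $\langle v\rangle_0=0,\ \ \langle v\cos\theta\rangle_0=x^2/4$ |
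| $j_\perp$ | $1-1/\kappa-\mu r$ | $\langle v\sin\theta\rangle_0=(1-\mu x)/2$ |
| $\mathcal Lj_\perp$ | $(\kappa+1)r_2-xr$ | $\langle v\sin\theta\rangle_0=x^2/4+\kappa/2-1$ |

The terms of order $1/\omega$ in (10) are imaginary and drop out. At order $1/\omega^2$, the difference $\chi_\parallel-\chi_\perp$ contributes $(\kappa+3)r_2-xr$, and the square bracket contributes $-(\kappa-2)$. This gives (12).
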